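# No shocks below order two: global regularity for the quasilinear time-fractional wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clément, Londen and Simonett conjectured that $\partial_t^\alpha u=\sigma(u_x)_x+f$ has unique global smooth solutions for every order $\alpha<2$. For $\alpha>1$ and without smallness assumptions, this was known when $\alpha<4/3$. We prove it for every $\alpha\in(1,2)$ and data of any size, provided $\sigma'$ is monotone or first decreases and then increases. This includes all convex and all concave stress laws with $\inf\sigma'>0$. For laws of arbitrary shape we prove it in an explicit range that always extends beyond $4/3$.

## 1. Introduction

Let $1<\alpha<2$, $\mathbb T=\mathbb R/2\mathbb Z$, and $I^sh(t)=\Gamma(s)^{-1}\int_0^t(t-\tau)^{s-1}h(\tau)\,d\tau$. We study the Caputo problem $\partial_t^\alpha u=\sigma(u_x)_x+f$ in the form
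$$u=u_0+tu_1+I^\alpha\big(\sigma(u_x)_x+f\big)\qquad\text{on }[0,T]\times\mathbb T. \tag{1}$$
A *solution* is a distributional solution with $u$ and $u_x$ continuous. Equation (1) describes shear motions of a viscoelastic material with memory kernel $t^{\alpha-2}$. At $\alpha=2$ it is the quasilinear wave equation, whose smooth solutions generally break down when $\sigma''\neq0$ [L].

### Previous results

For $\sigma\in C^3$ with $0<a_0\le\sigma'\le a_1$, Clément, Londen and Simonett [CLS] proved local well-posedness of the Dirichlet problem. They conjectured global smooth solvability for all $\alpha<2$. The best large-data results for $\alpha>1$ known to me are these.

- For $\alpha<4/3$ there are unique global smooth solutions (Gripenberg [G2], Engler [E2]; see also [BC]).
- For $\alpha\le3/2$ there are global strong solutions (Gripenberg [G1], Engler [E1]).
- For all $\alpha<2$ there are global weak solutions with $L^\infty$ bounds, if $\sigma'$ has only one local minimum and this minimum is positive (Gripenberg [G3]).
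- Perturbation methods apply when $\sigma'$ is close to a constant [B, BC].

### New results

Throughout, $\sigma\in C^3(\mathbb R)$, $\sigma'\ge a_0>0$, and $T>0$ is arbitrary. Without loss of generality $\sigma(0)=0$. For an integer $k\ge0$, we say that the data are *of class $k$* if
$$\sigma\in C^{k+1},\qquad u_0,u_1\in W^{k+2,\infty}(\mathbb T),\qquad f\in L^\infty(0,T;W^{k,\infty}(\mathbb T)).$$

**Theorem A.** *Let $1<\alpha<2$. Assume:*

**(H)** *There is $v_*\in[-\infty,\infty]$ such that $\sigma'$ is nonincreasing on $(-\infty,v_*)$ and nondecreasing on $(v_*,\infty)$.*

*Then, for data of class $k\ge0$, problem (1) has exactly one solution. It satisfies $\partial_x^{k+2}u\in L^p$ for all $p<\infty$, and $\partial_x^{k+1}u$ is Hölder continuous on $[0,T]\times\mathbb T$. If $\sigma,u_0,u_1,f$ are $C^\infty$, then $u\in C^\infty((0,T]\times\mathbb T)$.*

No upper bound on $\sigma'$ is needed. Examples are $v+v^3$, $v+e^v-1$ and $2v-\arctan v$. The theorem settles global regularity under the shape condition for which [G3] gives weak solutions. By [L], it fails at $\alpha=2$.

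**Theorem B.** *Instead of (H), assume $\sigma'\le a_1$ and*
$$\frac{a_1-a_0}{a_1+a_0}\,\tan\frac{\pi(\alpha-1)}2<\tan\frac{\pi(2-\alpha)}4. \tag{2}$$
*Then the conclusions of Theorem A hold for data of class $k\ge1$.*

Whatever the ratio $a_1/a_0$, condition (2) holds on an interval $1<\alpha<\alpha_*$ with $\alpha_*>4/3$.

By uniqueness, odd data give odd solutions. Both theorems therefore cover the Dirichlet problem on $(0,1)$ whenever the odd extensions of the data are of class $k$. For $k=0$, the only compatibility condition is that $u_0,u_1$ vanish at the endpoints.

I do not settle the conjecture when both (H) and (2) fail.

### Method

The starting point is the idea of Kaltenbacher and Nikolić [KN]. They take a fractional derivative of the solution as a new unknown or as a multiplier, chosen so that the orders involved differ by at most one. Convexity and coercivity inequalities then apply.

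For Theorem A, the new unknown has order $\alpha/2$, a splitting also used in numerical analysis [LV]. It produces a fractional $p$-system. Under (H), the invariant regions of the $p$-system [CCS] give a quantity that is monotone across scales. The main new step, Lemma 5, shows that where this quantity is almost constant, the solution is almost constant. The touching argument there is in the spirit of [S], and the counting of scales is in the spirit of [GG].

For Theorem B, we use a fractional multiplier of higher order than convexity alone permits.

## 2. Reduction to a modulus of continuity

Let $X_p$ be the space of $z\in L^p(0,T;W^{2,p}(\mathbb T))$ of the form $z=I^\alpha h$ with $h\in L^p$. We write $h=\partial_t^\alpha z$ and use the natural norm. Since $z_t=I^{\alpha-1}h\in L^p$, the parabolic embedding [LSU, Lemma II.3.3] gives
$$\|z_x\|_{C^{1/4}([0,T]\times\mathbb T)}\le C\|z\|_{X_6}. \tag{3}$$

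**Lemma 1.** *Let $1<p<\infty$, and let $a$ be continuous and positive on $[0,T]\times\mathbb T$. For each $G\in L^p$, the equation $\partial_t^\alpha z-az_{xx}=G$ has a unique solution in $X_p$, and $\|z\|_{X_p}\le C\|G\|_{L^p}$. The constant depends on $a$ only through its upper and lower bounds and its modulus of continuity.*

*Proof.* On $\mathbb R$, with uniformly continuous $a$ and with bounded lower-order coefficients allowed, this is the main theorem of [KKL]. Apply it to the equation for $z/\cosh x$. Uniqueness shows that $z$ is periodic. ∎

**Proposition 2.** *Let the data be of class $k\ge0$, and write $z=u-u_0-tu_1$.*

1. *Problem (1) has at most one solution.*
2. *A solution with $z\in X_6$ has the regularity stated in Theorem A.*
3. *Consider all solutions with $z\in X_6$ for the data $s(u_0,u_1,f)$, $0\le s\le1$. If their derivatives $u_x$ are uniformly bounded and equicontinuous, then (1) has a solution with $z\in X_6$.*

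*Proof.* (1) For two solutions $u,\tilde u$, put $e=I^\alpha(\sigma(u_x)-\sigma(\tilde u_x))$. Then $e_x=u-\tilde u$, so $e\in X_p$. Moreover $\partial_t^\alpha e=ae_{xx}$, where $a=\int_0^1\sigma'(su_x+(1-s)\tilde u_x)\,ds$ is continuous. Lemma 1 gives $e=0$.

(2) Put $a=\sigma'(u_x)$. By Lemma 1, $z\in X_p$ for all $p<\infty$. Suppose that $\partial_x^jz\in X_p$ for all $p$, with $j<k$. Differentiating the equation gives
$$(\partial_t^\alpha-a\partial_x^2)\partial_x^jz=G_j,$$
where $\partial_xG_j$ and $a_x$ belong to every $L^p$. Lemma 1, applied to difference quotients, yields $\partial_x^{j+1}z\in X_p$ for all $p$. Together with (3), this gives the spatial regularity.

For any Banach space $B$, the identity $\partial_tI^\alpha=I^{\alpha-1}$ shows that $I^\alpha$ maps $C([0,T];B)\cap C^j((0,T];B)$ into $C^{j+1}((0,T];B)$. For smooth data, smoothness in $t>0$ follows from (1) by induction.

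(3) For $v\in C^{1/5}([0,T]\times\mathbb T)$, solve $u=u_0+tu_1+I^\alpha(\sigma'(v)u_{xx}+f)$ by Lemma 1, and put $\mathcal Tv=u_x$. By Lemma 1 and (3), $\mathcal T$ is continuous and compact. If $v=s\mathcal Tv$, then $su$ solves (1) with data $s(u_0,u_1,f)$, and $v=(su)_x$. The hypothesis, Lemma 1 and (3) bound all such $v$ in $C^{1/5}$. Schaefer's theorem gives a fixed point. ∎

## 3. The half-order system

In Sections 3–5 we assume (H) and put
$$\gamma=\alpha/2\in(\tfrac12,1).$$
Let $u$ be a solution with $z\in X_6$, for smooth $u_0,u_1,f$ satisfying
$$\|u_0\|_{W^{2,\infty}}+\|u_1\|_{W^{2,\infty}}+\|f\|_{L^\infty}\le N.$$
By Proposition 2, $u_{xxx}$ is continuous. We shall bound a Hölder norm of $u_x$ in terms of $\alpha,\sigma,T,N$ only.

Define the Marchaud derivative by $Dh=\lim_{\delta\to0}D_\delta h$, where
$$D_\delta h(t)=c_\gamma\int_\delta^\infty\frac{h(t)-h(t-s)}{s^{1+\gamma}}\,ds,\qquad c_\gamma=\frac\gamma{\Gamma(1-\gamma)}.$$
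Suppose $\varphi$ is bounded and continuous on $(0,T]$ and vanishes for $t\le0$. Then $D_\delta I^\gamma\varphi(t)=\int_0^\infty\mathcal K(s)\varphi(t-\delta s)\,ds$ for a fixed probability density $\mathcal K$ [SKM, §6.1]. Hence $D_\delta I^\gamma\varphi\to\varphi$ pointwise and boundedly.

Set
$$v=u_x,\qquad q=I^\gamma(\sigma(v)_x+f),\qquad b(t)=t_+^{1-\gamma}/\Gamma(2-\gamma),$$
and extend $(v,q)$ by $(u_0',0)$ to $t\le0$. Since $v=u_0'+I^\gamma(q_x+bu_1')$, we obtain
$$Dv=q_x+g_1,\qquad Dq=\sigma(v)_x+g_2\qquad\text{on }(-\infty,T]\times\mathbb R. \tag{4}$$
Here $g=(bu_1',f)$ for $t>0$, and $g=(0,-\sigma(u_0')_x)$ for $t\le0$. Thus $\|g\|_\infty\le C$.

The pair $(v,q)$ is a *classical solution* of (4). By this we mean that $v,q,v_x,q_x$ are bounded and continuous, that $D_\delta v$ and $D_\delta q$ converge pointwise and boundedly, and that (4) holds everywhere.

Define
$$\Psi(y)=\Big|\int_{v_*}^y\sqrt{\sigma'}\Big|\quad\text{if }v_*\in\mathbb R,\qquad \Psi(y)=\pm\int_0^y\sqrt{\sigma'}\quad\text{if }v_*=\mp\infty.$$
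Hypothesis (H) gives:
$$\Psi\text{ is convex, and at each }y\text{ it has a subgradient }\kappa\text{ with }\kappa^2=\sigma'(y). \tag{5}$$
Put $R_\pm=\Psi(v)\pm q$. Given a point $\bar z$, let $\bar v=v(\bar z)$, choose $\kappa$ at $\bar v$ as in (5), and set
$$\ell_\pm=\Psi(\bar v)+\kappa(v-\bar v)\pm q.$$
Then $\ell_\pm\le R_\pm$ everywhere, with equality at $\bar z$. By (4),
$$D\ell_\pm=\pm\kappa\,\partial_x\ell_\pm+\kappa g_1\pm g_2\qquad\text{at }\bar z. \tag{6}$$

We also write
$$w=\sigma(v),\qquad U=(v,q),\qquad V=(w,q),\qquad \eta=\int_0^v\sigma+\frac{q^2}2.$$
The function $\eta$ is uniformly convex in $U$, its gradient is $V$, and
$$V\cdot DU=(wq)_x+V\cdot g. \tag{7}$$

**Lemma 3.** *There is $K=K(\alpha,\sigma,T,N)>0$ such that $R_\pm\le K$. Moreover, $\sup_t\|V(t)\|_{L^2(\mathbb T)}\le C$.*

The first bound is of the kind obtained in [G3].

*Proof.* Put $\tilde q=q+bu_1$. For $t>0$, the pair $(v,\tilde q)$ solves (4) with source $(0,f+u_1Db)$, and $Db>0$. Let
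$$\psi=Nb+(N+1)t_+^\gamma/\Gamma(1+\gamma).$$
Suppose that $\Psi(v)\pm\tilde q-\psi$ attains its maximum at a positive time. Form $\ell_\pm$ at that point, using $\tilde q$. Then $\ell_\pm-\psi$ is also maximal there, so $\partial_x\ell_\pm=0$. By (6),
$$0\le D(\ell_\pm-\psi)=\pm(f+u_1Db)-N\,Db-N-1<0.$$
This is impossible. The maximum is therefore attained at $t=0$, which proves the first bound.

By (H), $\sigma'$ is bounded on the interval $\{\Psi\le K\}$, which contains the range of $v$. Thus $e(t)=\int_{\mathbb T}\eta\,dx$ is comparable to $\|V(t)\|_{L^2}^2$. If $e$ is maximal at $\bar t>0$, convexity and (7) give
$$\frac{e(\bar t)-e(0)}{\Gamma(1-\gamma)\,\bar t^{\,\gamma}}\le\int_{\mathbb T}V\cdot DU\,dx\le C\sqrt{e(\bar t)}.$$
This bounds $e$. ∎

Now replace $\sigma$ outside $\{\Psi\le K\}$ by its affine $C^1$ continuation, and redefine $\Psi$ accordingly. This preserves (H), (4), (5) and $R_\pm$. We then have three further properties:

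- $a_0\le\sigma'\le a_1$ on $\mathbb R$, for some $a_1$.
- $\sigma'$ is uniformly continuous, being bounded, continuous and piecewise monotone.
- For each $\varepsilon>0$ there is $L>0$ such that $\sigma'$ oscillates by at most $\varepsilon$ on $\{\Psi\le-L\}$. This set is empty if $v_*$ is finite.

## 4. Blow-up sequences

Let
$$S=(-\infty,0]\times[-1,1],\qquad Q=(-1,0)\times(-\tfrac12,\tfrac12),\qquad \|V\|_*^2=\iint_S\frac{|V|^2}{(1+|t|)^2}.$$
For a center $(t_0,x_0)$, put
$$Q_\rho=[t_0-\rho^{1/\gamma},t_0]\times[x_0-\rho,x_0+\rho],\qquad h(\rho)=\max_{Q_\rho}R_++\max_{Q_\rho}R_-.$$
The function $h$ is nondecreasing. In this section the center is the origin.

A *blow-up sequence* consists of classical solutions $(v_n,q_n)$ of (4) on $(-\infty,0]\times\mathbb R$, with laws $\sigma_n\in C^1$ and sources $g_n$, such that
$$\sigma_n(0)=0,\qquad a_0\le\sigma_n'\le a_1,\qquad \|V_n\|_*\le1,\qquad \|g_n\|_\infty\le\varepsilon_n\to0.$$
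We take $0<\varepsilon_n\le\frac14$, and require each $\sigma_n$ to come with a function $\Psi_n$ satisfying (5). We often omit the index $n$.

Let $\omega(t)=(1+|t|)^{-1-\gamma}$. Since $2\gamma>1$,
$$\int_{-\infty}^0|F|\,\omega\,dt\le C\Big(\int_{-\infty}^0\frac{|F|^2}{(1+|t|)^2}\,dt\Big)^{1/2}. \tag{8}$$
A *test function* is a function $\zeta\in C^1(\mathbb R)$ that vanishes for $t\ge0$ and satisfies $|\zeta|+|\zeta'|\le A\omega$ for some $A$. Define
$$D^*\zeta(t)=c_\gamma\int_0^\infty\frac{\zeta(t)-\zeta(t+s)}{s^{1+\gamma}}\,ds.$$
Splitting the integral at $s=1$ and using $\omega*\omega\le C\omega$ gives $|D^*\zeta|\le CA\omega$. The same bound holds for the truncated integrals.

Write $\langle\cdot,\cdot\rangle$ for the pairing in $t\in(-\infty,0)$. Fubini's theorem and dominated convergence give $\langle1,D^*\zeta\rangle=0$ and
$$\langle w_x,\zeta\rangle=\langle q,D^*\zeta\rangle-\langle g_2,\zeta\rangle,\qquad \langle q_x,\zeta\rangle=\langle v,D^*\zeta\rangle-\langle g_1,\zeta\rangle. \tag{9}$$
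By (8) and (9),
$$x\mapsto\langle V_n(\cdot,x),\zeta\rangle\quad\text{is bounded in }H^1(-1,1). \tag{10}$$
In particular, these functions are equicontinuous.

**Lemma 4 (compactness).** *For a blow-up sequence, $(V_n)$ is precompact in $L^2(Q)$.*

*Proof.* Let $k_\delta(s)=c_\gamma s^{-1-\gamma}\mathbf 1_{s>\delta}$, with $\delta<1$. For $-2<t<0$, uniform convexity and $V\cdot U\ge0$ give
$$V\cdot D_\delta U(t)\ge\int_{-3}^tk_\delta(t-s)\big[\eta(t)-\eta(s)+c|U(t)-U(s)|^2\big]ds-C|V(t)|\int_{-\infty}^{-3}|U|\,\omega\,ds.$$
Multiply by $\chi(t)\phi(x)$ and integrate. Here $\chi,\phi$ are smooth nonnegative cutoffs, with $\chi=0$ for $t\le-2$, $\operatorname{supp}\phi\subset(-1,1)$, and $\chi\phi=1$ on $Q$.

By (7), the limit of the left side as $\delta\to0$ is bounded independently of $n$. By (8), so is the last term.

To treat $\eta(t)-\eta(s)$, put $F=\chi\eta$ and write
$$\chi(t)(\eta(t)-\eta(s))=F(t)-F(s)-(\chi(t)-\chi(s))\eta(s).$$
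The last part contributes at most $C\int_{-3}^0\eta$ in absolute value, because $\gamma<1$. For the rest,
$$\iint_{-3<s<t<0}k_\delta(t-s)(F(t)-F(s))=\int_{-2}^0F(t)\Big(\int_0^{t+3}k_\delta-\int_0^{|t|}k_\delta\Big)dt\ge-C\int_{-2}^0\eta.$$
Letting $\delta\to0$, we conclude that $U_n$, and hence $V_n$, is bounded in $L^2((-\frac12,\frac12);H^{\gamma/2}(-1,0))$.

By (9), $\partial_xV_n$ is bounded in $L^2((-\frac12,\frac12);H^{-2}(-1,0))$. The Aubin–Lions lemma, with $x$ as the evolution variable, finishes the proof. ∎

**Lemma 5 (rigidity).** *Suppose that a blow-up sequence satisfies*
$$h_n(r)-h_n(\varepsilon_n)\le\varepsilon_nr^{1/2}\qquad\text{for all }r\ge1.$$
*Then every $L^2(Q)$ limit point of $(V_n)$ is constant.*

*Proof.* Put $M_\pm=\max_{Q_\varepsilon}R_\pm$ and $\theta(t)=(1+|t|)^{\gamma/2}-1$. Both summands of $h$ are nondecreasing. Taking $r=(1+|t|)^\gamma$ in the hypothesis therefore gives
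$$R_\pm\le M_\pm+\varepsilon(1+\theta)\qquad\text{on }S. \tag{11}$$

*Step 1: each of $R_\pm$ is almost constant on a line $x=x_\pm$.*

Let $\psi=\sqrt\varepsilon\,(x^2+\theta(t))$. Then $\psi\le\varepsilon$ on $Q_\varepsilon$. Thus $R_\pm-\psi$ attains its maximum over $S$ at a point $(t_\pm,x_\pm)$, and by (11) this maximum lies in $[M_\pm-\varepsilon,M_\pm+\varepsilon]$. It also follows from (11) that
$$(\sqrt\varepsilon-\varepsilon)\big(x_\pm^2+\theta(t_\pm)\big)\le2\varepsilon.$$
Hence $(t_\pm,x_\pm)\to(0,0)$.

Form $\ell_\pm$ at $(t_\pm,x_\pm)$. The function $\ell_\pm-\psi$ is also maximal there, so $\partial_x\ell_\pm=O(\sqrt\varepsilon)$ at that point. Since $D\theta$ is bounded on $[-1,0]$, identity (6) gives
$$\int_{-\infty}^{t_\pm}\frac{(\ell_\pm-\psi)(t_\pm,x_\pm)-(\ell_\pm-\psi)(t,x_\pm)}{(t_\pm-t)^{1+\gamma}}\,dt=O(\sqrt\varepsilon).$$
The numerator is nonnegative, the kernel is at least $\omega(t)$, and $\int\theta\omega<\infty$. Using also $\ell_\pm\le R_\pm$ and (11), we obtain
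$$\int_{-\infty}^{t_\pm}\big(|\ell_\pm-M_\pm|+|R_\pm-M_\pm|\big)(t,x_\pm)\,\omega(t)\,dt\to0. \tag{12}$$

*Step 2: the whole solution is almost constant on $x=x_+$.*

Put $H=\frac12(M_++M_-)$, $\hat q=\frac12(M_+-M_-)$, and $Y=H-\Psi(v)$. Then
$$R_\pm-M_\pm=\pm(q-\hat q)-Y,\qquad |q-\hat q|\le Y+\varepsilon(1+\theta)\quad\text{on }S. \tag{13}$$
Let $\kappa$ be the slope used in $\ell_+$, so that $a_0\le\kappa^2\le a_1$. Write the corresponding supporting line of $\Psi$ as $H+\kappa(\,\cdot-\hat v)$; this defines the constant $\hat v$. Then
$$\ell_+-M_+=\kappa(v-\hat v)+(q-\hat q),\qquad Y\le\kappa(\hat v-v). \tag{14}$$

Let $Z(s)=s^2(1+s)^{-3-\gamma}$ for $s>0$, and $Z(s)=0$ otherwise. Fix $\delta\in(0,\frac14)$ and use the test function $\zeta_0(t)=Z(-t-\delta)$. For large $n$ we have $t_\pm>-\delta$. By (12), (13) and then (10),
$$\langle Y(\cdot,x_+)+Y(\cdot,x_-),\zeta_0\rangle=\langle q(\cdot,x_+)-q(\cdot,x_-),\zeta_0\rangle+o(1)\to0.$$
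Since $Y\ge-\varepsilon(1+\theta)$, this forces $\langle|Y(\cdot,x_+)|,\zeta_0\rangle\to0$. By (13), $\langle|q(\cdot,x_+)-\hat q|,\zeta_0\rangle\to0$. Now (12) and (14) give
$$\langle|v(\cdot,x_+)-\hat v|,\zeta_0\rangle\to0. \tag{15}$$

*Step 3: propagation away from the line.*

By (13), (14) and $a_0\le\sigma'\le a_1$, there is $C_1=C_1(a_0,a_1)$ such that
$$y:=\operatorname{sgn}(\kappa)\big(\sigma(\hat v)-w\big)+C_1\varepsilon(1+\theta)$$
satisfies
$$|q-\hat q|\le C_1y\qquad\text{on }S. \tag{16}$$
In particular $y\ge0$.

There is $\Lambda$, depending on $\delta$ but not on $n$, such that
$$C_1|DZ|\le\Lambda Z+\delta Z'\qquad\text{on }\mathbb R. \tag{17}$$
Indeed, both sides vanish for $s\le0$. For small $s>0$ we have $|DZ(s)|\le Cs^{2-\gamma}$ and $Z'(s)\ge s$, so (17) holds on some interval $(0,s_0]$. For $s\ge s_0$ we have $|DZ|+|Z'|\le C\omega\le C'Z$, so a large $\Lambda$ suffices.

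On either side of $x_+$, put $\xi=|x-x_+|\le2$ and
$$\zeta(t,x)=e^{-\Lambda\xi}Z(-t-\delta-\delta\xi).$$
By (17), $\partial_\xi\zeta+C_1|D^*\zeta|\le0$. Hence (9) and (16) give
$$\frac d{d\xi}\langle y,\zeta\rangle\le\langle y,\partial_\xi\zeta\rangle+\langle|q-\hat q|,|D^*\zeta|\rangle+C\varepsilon\le C\varepsilon.$$
At $\xi=0$, the pairing tends to zero by (15). Therefore $y\to0$ in $L^1((-1,-4\delta)\times(-1,1))$.

Since $\delta$ is arbitrary, (16) shows that $V_n-(\sigma_n(\hat v_n),\hat q_n)\to0$ in measure on $Q$. Every limit point of $(V_n)$ is therefore constant. ∎

**Lemma 6 (linear limits).** *Suppose that a blow-up sequence satisfies $(v_n,w_n,q_n)\rightharpoonup(v,w,q)$ weakly for the norm $\|\cdot\|_*$, with $w=av+d$ for constants $a\in[a_0,a_1]$ and $d$. Then $\|(w,q)\|_{W^{1,\infty}(Q)}\le C_0(\gamma,a_0,a_1)$.*

*Proof.* Let $p(\cdot,\xi)$ be the one-sided stable probability density with Laplace transform $\lambda\mapsto e^{-\xi\lambda^\gamma}$. It satisfies $\partial_\xi p=-Dp$ and $p(s,\xi)=\xi^{-1/\gamma}p_1(\xi^{-1/\gamma}s)$. The function $p_1$ is smooth on $\mathbb R$, vanishes for $s\le0$, and obeys $|p_1^{(j)}(s)|\le C_j(1+|s|)^{-1-\gamma-j}$; see [Z].

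Fix $|\bar x|<\frac12$ and $\phi\in C_c^\infty(-1,0)$. For $\bar x<x\le1$, set
$$\zeta(t,x)=\int\phi(\bar t)\,p\Big(\bar t-t,\frac{x-\bar x}{\sqrt a}\Big)d\bar t.$$
These are test functions, uniformly in $x$. They satisfy $\zeta(\cdot,\bar x+)=\phi$ and $\zeta_x=-a^{-1/2}D^*\zeta$. By (9), $r_n=w_n+\sqrt a\,q_n$ satisfies
$$\frac d{dx}\langle r_n,\zeta\rangle=a^{-1/2}\langle av_n-w_n,D^*\zeta\rangle+O(\varepsilon_n).$$
The right side tends weakly to zero in $L^2(\bar x,1)$. Integrate from $\bar x$ to $x$, average over $x\in(\frac34,1)$, and pass to the limit using (10). For $r=w+\sqrt a\,q$, this gives
$$r(\bar t,\bar x)=4\int_{3/4}^1\int_{-\infty}^0p\Big(\bar t-t,\frac{x-\bar x}{\sqrt a}\Big)r(t,x)\,dt\,dx\qquad\text{a.e. in }Q.$$
The kernel and its first derivatives in $(\bar t,\bar x)$ are bounded by $C\omega(t)$. Thus (8) bounds $r$ in $W^{1,\infty}(Q)$. The same argument, using $x\in(-1,-\frac34)$, treats $w-\sqrt a\,q$. ∎

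## 5. Proof of Theorem A

Let $\sigma$ be the modified law from the end of Section 3. For a classical solution of (4) and a center $(t_0,x_0)$, put
$$V^\rho(t,x)=V(t_0+\rho^{1/\gamma}t,\,x_0+\rho x),\qquad E(\rho)=\min_{P\in\mathbb R^2}\|V^\rho-P\|_*.$$
Let $0<\lambda<1$ and $\tau=\lambda^{1/\gamma}$. A change of variables gives $E(\lambda\rho)\le C_\lambda E(\rho)$, with $C_\lambda=(\lambda\tau)^{-1/2}$. Splitting the time integral at $-1$ also gives, for every $P$,
$$E(\lambda\rho)^2\le4\lambda^{\frac1\gamma-1}\|V^\rho-P\|_*^2+\frac1\lambda\int_{-\lambda}^{\lambda}\int_{-1}^0|V^\rho-P|^2\frac{\tau\,dt\,dx}{(\tau+|t|)^2}. \tag{18}$$

**Proposition 7.** *There are $\lambda,\varepsilon\in(0,\frac14]$, depending only on $\gamma$ and $\sigma$, with the following property. Suppose that $\rho\|g\|_\infty\le\varepsilon E(\rho)$ and that at least one of these conditions holds:*

- **(a)** $h(r\rho)-h(\varepsilon\rho)\le\varepsilon r^{1/2}E(\rho)$ *for all* $r\ge1$;
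- **(b)** $E(\rho)\le\varepsilon$;
- **(c)** $\operatorname{osc}_{Q_{\rho/\varepsilon}}\sigma'(v)\le\varepsilon$.

*Then $E(\lambda\rho)\le\frac12E(\rho)$.*

*Proof.* We shall choose $\lambda$ in terms of $\gamma,a_0,a_1$ only. Suppose that the statement fails for this $\lambda$ along a sequence $\varepsilon_n\to0$. We may assume that the same alternative holds for every $n$.

Let $E_n=E(\rho_n)$, which is positive, and write the minimizer as $(\sigma(p_n),p_n')$. Define
$$v_n=\frac{v^{\rho_n}-p_n}{E_n},\qquad q_n=\frac{q^{\rho_n}-p_n'}{E_n},$$
$$\sigma_n(y)=\frac{\sigma(p_n+E_ny)-\sigma(p_n)}{E_n},\qquad \Psi_n(y)=\frac{\Psi(p_n+E_ny)}{E_n}.$$
This is a blow-up sequence, and $h_n(r)=h(r\rho_n)/E_n$. Pass to a subsequence that converges weakly for $\|\cdot\|_*$. By Lemma 4, we may assume that $V_n\to V$ in $L^2(Q)$.

In case (a), Lemma 5 shows that $V$ is constant on $Q$. Its size is at most $2$, since $\|V\|_*\le1$.

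In case (b), uniform continuity of $\sigma'$ gives a subsequence with $\sigma_n'\to a$ locally uniformly, for a constant $a$. For each $M>0$ we then have $|w_n-av_n|\le o(1)+Cv_n^2/M$. Hence $w=av$ in the limit.

In case (c), $v_n(Q_{1/\varepsilon_n})$ is an interval on which $\sigma_n'$ oscillates by at most $\varepsilon_n$. It contains a point $y_n$ with $|y_n|\le C$, because $\|V_n\|_*\le1$. Thus
$$|w_n-\sigma_n(y_n)-\sigma_n'(y_n)(v_n-y_n)|\le\varepsilon_n|v_n-y_n|\qquad\text{on }Q_{1/\varepsilon_n}.$$
Hence $w=av+d$ in the limit.

By Lemma 6, in all three cases $\|V\|_{W^{1,\infty}(Q)}\le C(\gamma,a_0,a_1)$. Apply (18) to $V_n$ with $P=V(0,0)$. This yields
$$\limsup_n\frac{E(\lambda\rho_n)^2}{E_n^2}\le C(\gamma,a_0,a_1)\big(\lambda^{\frac1\gamma-1}+\lambda^{\frac1\gamma}+\lambda^2\big).$$
Since $\gamma<1$, we can choose $\lambda$ so that the right side is less than $\frac14$. This is a contradiction. ∎

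Return to the solution of Section 3, with any center $t_0\le T$, $x_0\in\mathbb R$. Put $\rho_j=\lambda^j$ for $j\ge0$. Call $j$ *bad* if (a), (b) and (c) all fail at $\rho_j$.

**The number of bad indices is uniformly bounded.** By Lemma 3, $h\le2K$. Choose $L$ for our $\varepsilon$ as at the end of Section 3. Since $2\Psi(v)\le h(\rho)$ on $Q_\rho$, the failure of (c) implies
$$h(\rho_j/\varepsilon)>-2L.$$
Choose an integer $J$ with $\lambda^J\le\varepsilon^2$. All bad indices $j$, with at most $J$ exceptions, are followed by a bad index $j'\ge j+J$. For such $j$,
$$h(\varepsilon\rho_j)\ge h(\rho_{j'}/\varepsilon)>-2L.$$
The failure of (a) and (b) gives $r\ge1$ with
$$\varepsilon^2r^{1/2}<h(r\rho_j)-h(\varepsilon\rho_j)\le2K+2L.$$
Thus $r\le r_0:=(2K+2L)^2\varepsilon^{-4}$.

It follows that the monotone function $\max(h,-2L)$ increases by more than $\varepsilon^2$ on $[\varepsilon\rho_j,r_0\rho_j]$. Its total increase is at most $2K+2L$, and these intervals have bounded overlap. So there are at most $N_0=N_0(\alpha,\sigma,T,N)$ bad indices.

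**The Hölder estimate.** Put $A=4C_\lambda\|g\|_\infty/\varepsilon$ and $F_j=E(\rho_j)+A\rho_j$. If $j$ is not bad, then either Proposition 7 applies or $E(\rho_{j+1})\le A\rho_j/4$. In both cases $F_{j+1}\le F_j/2$. If $j$ is bad, then $F_{j+1}\le C_\lambda F_j$.

Lemma 3 bounds $F_0$. Hence $F_j\le C(2C_\lambda)^{N_0}2^{-j}$, and
$$E(\rho)\le C\rho^\beta\qquad(0<\rho\le1),\qquad\text{where }\lambda^\beta=\tfrac12.$$

This bounds the mean oscillation of $V$ on $Q_\rho$ by $C\rho^\beta$, for every center. We conclude by Campanato's argument. Summing over dyadic scales shows that the value of $V$ at the center differs from its mean on $Q_\rho$ by at most $C\rho^\beta$. If $t_1\le t_2$ and $d=|x_1-x_2|+|t_1-t_2|^\gamma\le\frac12$, then $Q_d(t_1,x_1)\subset Q_{2d}(t_2,x_2)$. Therefore
$$|V(t_1,x_1)-V(t_2,x_2)|\le Cd^\beta.$$
Together with Lemma 3 and $\sigma'\ge a_0$, this bounds a Hölder norm of $u_x$ in terms of $\alpha,\sigma,T,N$.

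**Conclusion.** For smooth $u_0,u_1,f$, Proposition 2 now gives a solution. For general data, mollify $u_0,u_1,f$. The Hölder estimate is uniform, so Lemma 1 bounds the corresponding functions $z$ in $X_6$. Along a subsequence, $z$ converges weakly in $X_6$ and $u_x$ converges uniformly. The limit solves (1). Uniqueness and regularity follow from Proposition 2. ∎

## 6. Proof of Theorem B

Put $d_\sigma=(a_1-a_0)/(a_1+a_0)$ and $\vartheta=\pi(\alpha-1)/2$, and keep $\gamma=\alpha/2$. By (2), we can choose $m\in(1+\gamma,2)$ such that
$$d_\sigma\tan\vartheta<\tan\vartheta_m,\qquad \vartheta_m=\frac{\pi(2-m)}2.$$
Set
$$\mu=\frac{m+1-\alpha}2\in(0,1),\qquad \nu=\frac{m-1+\alpha}2\in\Big(\frac m2,\frac32\Big).$$
Then $\mu+\nu=m$ and $\nu-\mu=\alpha-1$. Write $D^\mu=\partial_tI^{1-\mu}$.

**Lemma 8.** *Let $\Sigma\in C^1(\mathbb R)$ satisfy $\Sigma(0)=0$ and $a_0\le\Sigma'\le a_1$. Let $T'\le T$, $\varphi\in L^2(0,T')$, and $y=I^\nu\varphi$. Then $D^\mu\Sigma(y)\in L^2(0,T')$, and*
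$$\int_0^{T'}\varphi\,D^\mu\Sigma(y)\,dt\ge c\Big([y]^2_{C^{(m-1)/2}[0,T']}+\|D^\mu\Sigma(y)\|^2_{L^2(0,T')}\Big),$$
*where $c=c(\alpha,m,a_0,a_1,T)>0$.*

*Proof.* We first work on the whole line. For real $w,y\in H^{m/2}(\mathbb R)$, define real bilinear forms $\mathcal S,\mathcal A$ by
$$B_\phi(w,y):=\frac1{2\pi}\int|\tau|^me^{i\phi\operatorname{sgn}\tau}\,\hat y\,\overline{\hat w}\,d\tau=\cos\phi\;\mathcal S(w,y)+\sin\phi\;\mathcal A(w,y).$$
Then $\mathcal A(y,y)=0$, and $\mathcal S(y,y)=[y]^2$ is the squared $\dot H^{m/2}$ seminorm.

Let $F$ be nondecreasing and Lipschitz, with $F(0)=0$. For $y\in C_c^\infty$ and $s>0$,
$$\int F(y(t))\big(y(t)-y(t\mp s)\mp sy'(t)\big)\,dt\ge0.$$
This follows from convexity of a primitive of $F$ and from $\int F(y)y'=0$. Integrate against $s^{-1-m}ds$ and use
$$\int_0^\infty\big(e^{\mp i\tau s}-1\pm i\tau s\big)s^{-1-m}ds=\Gamma(-m)(\pm i\tau)^m,\qquad\Gamma(-m)>0.$$
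We obtain $B_{\pm\vartheta_m}(F(y),y)\ge0$. This extends to $y\in H^{m/2}$ by density, since $y_n\to y$ in that space implies $F(y_n)\rightharpoonup F(y)$.

Take $F=\Sigma-a_0\,\mathrm{id}$ and $F=a_1\,\mathrm{id}-\Sigma$. With $\mathcal S,\mathcal A$ evaluated at $(\Sigma(y),y)$, we get
$$|\mathcal A|\tan\vartheta_m\le\mathcal S-a_0[y]^2,\qquad |\mathcal A|\tan\vartheta_m\le a_1[y]^2-\mathcal S.$$
Hence $|\mathcal A|\tan\vartheta_m\le d_\sigma\mathcal S$ and $\mathcal S\ge a_0[y]^2$. By the choice of $m$,
$$B_\vartheta(\Sigma(y),y)\ge c[y]^2. \tag{19}$$

Now extend the given $\varphi$ by zero. For $R>T$, put
$$\varphi_R=\varphi-\Big(\int\varphi\Big)R^{-1}\mathbf 1_{(R,2R)},\qquad y_R=I^\nu\varphi_R.$$
Since $\int\varphi_R=0$ and $\nu<3/2$, we have $y_R\in H^\nu(\mathbb R)$. Also $y_R=y$ on $[0,T']$. By Plancherel's theorem and (19),
$$\int_{\mathbb R}\varphi_R\,D^\mu\Sigma(y_R)\,dt=B_\vartheta(\Sigma(y_R),y_R)\ge c[y_R]^2.$$
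Moreover,
$$\|D^\mu\Sigma(y_R)\|_{\dot H^{(\alpha-1)/2}}=[\Sigma(y_R)]\le a_1[y_R],\qquad \|\varphi_R-\varphi\|_{\dot H^{-(\alpha-1)/2}}=O(R^{\gamma-1}).$$
Thus $\int_0^{T'}\varphi\,D^\mu\Sigma(y)\,dt\ge\frac c2[y_R]^2-o(1)$ as $R\to\infty$.

Finally, the embeddings $\dot H^{m/2}\subset\dot C^{(m-1)/2}$ and $\dot H^{(\alpha-1)/2}\subset L^{2/(2-\alpha)}$ bound both terms on the right of the lemma by $C[y_R]^2$. Let $R\to\infty$. ∎

Let $u$ be a solution with $z\in X_6$, for data of class $1$. By Proposition 2, $u_{xxx}\in L^p$ for all $p<\infty$. Put
$$y=u_x-u_0',\qquad w=\sigma(u_x)-\sigma(u_0'),\qquad W=I^{1-\mu}w.$$
Since $\alpha-\nu=1-\mu$, differentiating (1) gives $y=I^\nu(W_{xx}+G)$, where
$$G=\frac{t^{1-\nu}u_1'}{\Gamma(2-\nu)}+I^{1-\mu}\big(f_x+\sigma(u_0')_{xx}\big).$$
The norm $\|G\|_{L^2}$ is bounded in terms of the data.

For almost every $x$, apply Lemma 8 with $\Sigma(s)=\sigma(u_0'(x)+s)-\sigma(u_0'(x))$. Since $W_{xx}+G\in L^2$, the lemma first shows that $W_t=D^\mu w\in L^2$. Integrating in $x$ and by parts then gives, for every $T'\le T$,
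$$\tfrac12\|W_x(T')\|_{L^2}^2+c\int_{\mathbb T}[y(\cdot,x)]^2_{C^{(m-1)/2}[0,T']}\,dx+c\|W_t\|^2\le\|G\|\,\|W_t\|.$$
The unmarked norms are those of $L^2((0,T')\times\mathbb T)$. Consequently,
$$\sup_t\|W_x(t)\|_{L^2}\le C,\qquad \|A\|_{L^2(\mathbb T)}\le C,\quad\text{where }A(x)=[w(\cdot,x)]_{C^{(m-1)/2}[0,T]}.$$

Extend $w$ by zero to $t<0$. Given a cylinder $Q_\rho$ with $\rho\le1$, set $\tau=\rho^{1/\gamma}$ and
$$\bar w(x)=\frac1\tau\int_{t_0-\tau}^{t_0}w(t,x)\,dt=\frac{I^\mu W(t_0,x)-I^\mu W(t_0-\tau,x)}\tau.$$
The operator $I^\mu$ maps $L^\infty$ to $C^\mu$, so $\|\bar w_x\|_{L^2}\le C\tau^{\mu-1}$. Hence, on $Q_\rho$,
$$|w(t,x)-\bar w(x_0)|\le A(x)\,\tau^{(m-1)/2}+C\rho^{1/2}\tau^{\mu-1}.$$
The mean of the right side over $Q_\rho$ is at most
$$C\rho^{-1/2}\tau^{(m-1)/2}+C\rho^{1/2}\tau^{\mu-1}\le C\tau^{(m-1-\gamma)/2}.$$

The exponent is positive. Campanato's argument from Section 5, together with $w(0,\cdot)=0$, bounds a Hölder norm of $w$, and therefore of $u_x$. The bound is uniform for the data $s(u_0,u_1,f)$, $0\le s\le1$. Proposition 2 completes the proof. ∎
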